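# A short proof that spans in a 2-category form a compact closed bicategory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stay proved that spans in a 2-category with finite products and weak pullbacks form a compact closed bicategory. We prove this from the definitions, using only the Yoneda lemma for ordinary categories. Spans have generalized points, and every structure cell preserves them. Each axiom, from the pentagon to the swallowtail, then follows by cancelling one invertible 2-cell.

## 1. Introduction

Let $T$ be a 2-category with finite products and weak pullbacks. As in [4, 7], these are strict products and strict iso-comma objects. Let $\mathrm{Span}_2(T)$ consist of the objects of $T$, the spans in $T$, and the isomorphism classes of maps of spans.

**Theorem** (Stay [7, §5]). *$\mathrm{Span}_2(T)$ is a compact closed bicategory. Its tensor product is the product of $T$, and every object is its own dual.*

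We use the fully weak definition of [7, §4]. A compact closed bicategory is a symmetric monoidal bicategory in which every object $A$ has a dual $A^*$, 1-cells $i\colon I\to A\otimes A^*$ and $e\colon A^*\otimes A\to I$, and invertible zig-zag cells $\zeta,\theta$ satisfying the swallowtail equation. We construct all the data in §3 and verify all the axioms in §4.

**Earlier proofs.** Stay obtains the monoidal bicategory from Hoffnung's theorem that spans in $T$ form a monoidal tricategory, that is, a one-object tetracategory [4]. For the symmetry and the duals he uses a special choice of weak pullbacks, the coherence theorem for bicategories, and a graphical calculus for iterated weak pullbacks.

The shortest published method I know for results of this kind combines two general theorems.

- The horizontal bicategory of a fibrant symmetric monoidal double category is symmetric monoidal (Shulman [6]). An alternative is the theorem of Carboni, Kelly, Walters and Wood that cartesian bicategories are symmetric monoidal [1].
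- Any dual pair in a monoidal bicategory satisfies the swallowtail equations after one zig-zag cell is changed (Pstrągowski [5]).

Cicala and Courser [2] use this method for spans of cospans. To apply it here, one must first construct the double category, verify its axioms, and compute the zig-zags.

Haugseng [3, §12] constructs symmetric monoidal $(\infty,n)$-categories of iterated spans and shows that they have duals. That approach works with Segal spaces and would need a further comparison with the algebraic definition.

**What is new.** The contribution is the proof. It uses none of the results above, no coherence or strictification theorem, and no special choice of weak pullbacks. It does not even assume that $\mathrm{Span}_2(T)$ is a bicategory. Apart from rearranging tuples, it needs two computations of weak pullbacks, Lemmas 2 and 4. These produce the unitors and the zig-zag cells, which the other approaches need as well. All the axioms then follow from one argument.

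Generalized elements are a standard tool. Proving coherence by showing that constraint cells preserve auxiliary data is also a known idea: see the use of product cones in [1, §2] and of companions in [6, §3]. The simplification here is that one kind of auxiliary datum, a point, can be carried by every 1-cell in the definition, including arbitrary spans and the 1-cells $i$ and $e$. The bicategory axioms, the naturality conditions, the coherence polytopes and the swallowtail therefore need no separate treatments.

## 2. Points of a span

For objects $X,A$ of $T$, let $A(X)$ be the groupoid of 1-cells $X\to A$ and invertible 2-cells. Let $I$ be the terminal object, and choose products and weak pullbacks arbitrarily. Their universal properties give the following identifications, natural in $X$.

- $I(X)$ is the trivial groupoid, and $(A\times B)(X)=A(X)\times B(X)$.
- If $P$ is the weak pullback of $M\xrightarrow{t}B\xleftarrow{s}N$, the objects of $P(X)$ are the triples $(x,\gamma,y)$ with $x\in M(X)$, $y\in N(X)$ and $\gamma\colon tx\to sy$ in $B(X)$. A morphism to $(x',\gamma',y')$ is a pair $(\xi\colon x\to x',\ \eta\colon y\to y')$ with $\gamma'\cdot t\xi=s\eta\cdot\gamma$.

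We define cells of $T$ by formulas in such elements. The cell is the value of the formula at the identity 1-cell.

A span from $A$ to $B$ is a diagram $A\xleftarrow{s}M\xrightarrow{t}B$. We denote it by its apex and always call its legs $s,t$. A 2-cell $M\to N$ of $\mathrm{Span}_2(T)$ is a class $[\sigma,h,\tau]$, where $h\colon M\to N$ is a 1-cell of $T$ and $\sigma\colon s\to sh$ and $\tau\colon th\to t$ are invertible. (Stay records $\tau^{-1}$ in place of $\tau$.) The identifications are exactly

$$[\sigma,\ h,\ \tau\cdot t\chi]=[s\chi\cdot\sigma,\ h',\ \tau]\qquad\text{for invertible }\chi\colon h\to h'. \tag{1}$$

Vertical composition is

$$[\sigma,h,\tau]\,[\alpha,x,\beta]=[\sigma x\cdot\alpha,\ hx,\ \beta\cdot\tau x]. \tag{2}$$

It respects (1) and is associative and unital on representatives, so the spans from $A$ to $B$ form a category. If $h$ commutes strictly with the legs, we write $[h]=[1,h,1]$.

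**Definition.** Let $p\in A(X)$ and $q\in B(X)$. An *$X$-point of $M$ over $(p,q)$* is a 2-cell from the span $A\xleftarrow{p}X\xrightarrow{q}B$ to $M$. Explicitly, it is a class

$$m=[\alpha,x,\beta],\qquad x\in M(X),\quad \alpha\colon p\to sx,\quad \beta\colon tx\to q .$$

A 2-cell $\phi\colon M\to N$ sends $m$ to the point $\phi m$ of $N$. Each $x\in M(X)$ gives a point $[x]$ over $(sx,tx)$. The identity 2-cell of $M$ is itself a point, with $X$ the apex of $M$.

**Lemma 1.** *If $h\colon M\to N$ commutes strictly with the legs and each functor $M(X)\to N(X)$ is an equivalence, then $[h]$ is invertible.*

*Proof.* We have $[h][\alpha,x,\beta]=[\alpha,hx,\beta]$. By essential surjectivity and (1), every point of $N$ has this form. If $\chi\colon hx\to hx'$ identifies two such points, then $\chi=h\xi$ for some $\xi$, and $\xi$ identifies the original points. So composition with $[h]$ is bijective on 2-cells out of every span, and the Yoneda lemma applies. ∎

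For a fixed $X$, we use the following terms.

- A *pointed object* is a pair $(A,p)$ with $p\in A(X)$.
- A *pointed span* $(A,p)\to(B,q)$ is a span with a point over $(p,q)$.
- A 2-cell $\phi$ between pointed spans $(M,m)$ and $(N,n)$ is *pointed* if $\phi m=n$.

Vertical composites and inverses of pointed 2-cells are pointed.

## 3. The data

We now construct the compact closed structure. The structure itself involves no choice of points. As we go, we establish the following property.

> **(P)** For every $X$, if the inputs of a construction are pointed, then each object or span it produces has an induced point, and each 2-cell it produces is pointed.

All constraint cells will be invertible, so conventions about their direction do not matter.

### 3.1 Composition and tensor product

We write $M;N$ for the composite of $M\colon A\to B$ and $N\colon B\to C$, in diagrammatic order. Its apex is the weak pullback, and its legs send $(x,\gamma,y)$ to $sx$ and $ty$. Points over $(p,q)$ and $(q,u)$ compose to a point over $(p,u)$:

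$$[\alpha,x,\beta]*[\alpha',y,\beta']=[\alpha,\ (x,\ \alpha'\cdot\beta,\ y),\ \beta'].$$

This is well defined, since changing the representatives by $\xi$ and $\eta$ changes the result by $(\xi,\eta)$.

The tensor product of objects or of spans is their product in $T$, and the unit is $I$. We point $A\times A'$ by $(p,p')$, and $I$ by its unique point. Points of $M$ and $M'$ give a point of $M\otimes M'$:

$$\big\langle[\alpha,x,\beta],[\alpha',x',\beta']\big\rangle=[(\alpha,\alpha'),\ (x,x'),\ (\beta,\beta')].$$

We shall use the following decomposition property.

> **(D)** Every point of $M;N$ has the form $m*n$, and every point of $M\otimes M'$ has the form $\langle m,m'\rangle$.

Indeed, $[\alpha,(x,\gamma,y),\beta]=[\alpha,x,1]*[\gamma,y,\beta]$, and the second claim is the universal property of products.

Let $\phi=[\sigma,h,\tau]$ and $\psi=[\sigma',k,\tau']$. Their horizontal composite $\phi;\psi$ has apex map

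$$(x,\gamma,y)\mapsto(hx,\ \sigma'y\cdot\gamma\cdot\tau x,\ ky)$$

and leg cells $\sigma x$ and $\tau'y$. Their tensor product is $\phi\otimes\psi=[\sigma\times\sigma',h\times k,\tau\times\tau']$. Substituting in (2) gives

$$(\phi;\psi)(m*n)=\phi m*\psi n,\qquad(\phi\otimes\psi)\langle m,n\rangle=\langle\phi m,\psi n\rangle. \tag{3}$$

So both operations preserve pointed 2-cells. By (D), applied to the identity point, the equations (3) determine $\phi;\psi$ and $\phi\otimes\psi$. Hence both operations are independent of representatives, and both are functors on hom-categories.

The associator for composition and the tensorator are the 2-cells $[h]$ given by the isomorphisms of apexes

$$((x,\gamma,y),\delta,z)\mapsto(x,\gamma,(y,\delta,z)),$$

$$((x,x'),(\gamma,\gamma'),(y,y'))\mapsto((x,\gamma,y),(x',\gamma',y')).$$

They are pointed, because already on representatives they act by

$$(m*n)*k\mapsto m*(n*k),\qquad\langle m,m'\rangle*\langle n,n'\rangle\mapsto\langle m*n,\ m'*n'\rangle .$$

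### 3.2 Graphs and identities

The *graph* of an isomorphism $f\colon A\to B$ of $T$ is the span $\hat f=(A\xleftarrow{\mathrm{id}}A\xrightarrow{f}B)$. Given $p\in A(X)$, we point it by $[p]$, which lies over $(p,fp)$. The identity span $1_A$ is the graph of $\mathrm{id}_A$.

We have $\hat f\otimes\hat g=\widehat{f\times g}$ as pointed spans. In particular $1_A\otimes1_B=1_{A\times B}$, and we take the unit constraint of the functor $\otimes$ to be the identity.

Let $M\colon A\to B$ be a span, and let $f\colon A'\to A$ and $g\colon B\to B'$ be isomorphisms. Write $M^g$ for $M$ with right leg $gt$, and ${}^fM$ for $M$ with left leg $f^{-1}s$. A point $m=[\alpha,x,\beta]$ of $M$ gives points $m^g=[\alpha,x,g\beta]$ and ${}^fm=[f^{-1}\alpha,x,\beta]$ of these spans.

**Lemma 2.** *There are invertible 2-cells $M^g\to M;\hat g$ and ${}^fM\to\hat f;M$ which, for every point $m$ over $(p,q)$, send*

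$$m^g\mapsto m*[q],\qquad{}^fm\mapsto[f^{-1}p]*m .$$

*Proof.* The map $jx=(x,1,tx)$ commutes strictly with the legs. It is fully faithful, since a morphism $(\xi,\eta)\colon jx\to jx'$ must have $\eta=t\xi$. It is essentially surjective because of the isomorphisms

$$(1,\beta)\colon jx\to(x,\beta,q).$$

So $[j]$ is invertible by Lemma 1. By (1), the same isomorphism gives $[\alpha,jx,g\beta]=[\alpha,(x,\beta,q),1]$, which says that $[j]m^g=m*[q]$.

For the second cell, argue in the same way with $j'x=(f^{-1}sx,1,x)$ and the isomorphisms $(f^{-1}\alpha,1)\colon(f^{-1}p,\alpha,x)\to j'x$. ∎

Taking $f$ and $g$ to be identities gives the two unitors for composition and shows that they are pointed.

Call an expression $E$ built from graphs by composition and tensor product a *structural span*. Evaluating the same expression in $T$ gives an isomorphism $|E|$. A point $p$ of the domain induces a point $E(p)$ of $E$ over $(p,|E|p)$.

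**Lemma 3.** *For each structural span $E$ there is an invertible 2-cell $c_E\colon\widehat{|E|}\to E$ with $c_E[p]=E(p)$ for all $X$ and $p$.*

*Proof.* Use induction on $E$ and (3). For a graph, take the identity. For a tensor product, use $\widehat{f\times g}=\hat f\otimes\hat g$. For a composite, use the cell $\widehat{gf}=(\hat f)^g\to\hat f;\hat g$ of Lemma 2, which sends $[p]$ to $[p]*[fp]$. ∎

### 3.3 The symmetric monoidal constraints

A *word* $F$ is a bracketed product of distinct letters and copies of $I$. We can evaluate it on a list of objects, elements, spans or points. On spans, $I$ is read as $1_I$, which has exactly one $X$-point for each $X$.

The product of $T$ has the usual isomorphisms

$$((x,y),z)\mapsto(x,(y,z)),\qquad(\star,x)\mapsto x,\qquad(x,\star)\mapsto x,\qquad(x,y)\mapsto(y,x),$$

where $\star$ is the unique element of $I(X)$. Define the 1-cells $a,l,r,b$ to be their graphs, and the adjoint inverses $a^\bullet,l^\bullet,r^\bullet,b^\bullet$ to be the graphs of their inverses. Each of these eight families has the form $f_A\colon F(A)\to G(A)$ for words $F,G$. It merely rearranges tuples, so $f_AF(p)=G(p)$. Its graph is therefore a pointed span $(F(A),F(p))\to(G(A),G(p))$.

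*Pseudonaturality cells.* Let $M$ be a list of spans $M_j\colon A_j\to B_j$. The rearrangement $f_M$ of apexes gives the middle isomorphism in

$$F(M);\hat f_B\ \cong\ F(M)^{f_B}\ \xrightarrow{\ [f_M]\ }\ {}^{f_A}G(M)\ \cong\ \hat f_A;G(M). \tag{4}$$

The outer isomorphisms come from Lemma 2. We take (4) as the pseudonaturality cell.

For points $m_j=[\alpha_j,x_j,\beta_j]$ over $(p_j,q_j)$, we have

$$F(m)^{f_B}=[F(\alpha),F(x),G(\beta)],\qquad{}^{f_A}G(m)=[F(\alpha),G(x),G(\beta)].$$

The cell $[f_M]$ sends the first of these to the second. Hence (4) sends $F(m)*[F(q)]$ to $[F(p)]*G(m)$, so it is pointed.

*Modifications.* The remaining symmetric monoidal data are:

- the units and counits of the adjoint equivalences $a,l,r,b$;
- the pentagonator $\pi$ and the 2-unitors $\lambda,\mu,\rho$;
- the hexagon cells $R,S$ and the syllepsis $v$.

Each must be an invertible 2-cell $E\to E'$ between two structural spans. In each case $|E|=|E'|$, since both are the rearrangement of tuples between the same two words. We define the cell to be $c_{E'}c_E^{-1}$. It is pointed by Lemma 3.

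### 3.4 Duals

Put $A^*=A$, with the same point $p$, and let

$$i=(I\leftarrow A\xrightarrow{\Delta}A\times A),\qquad e=(A\times A\xleftarrow{\Delta}A\to I).$$

Both spans are pointed by $[p]$. The two zig-zags are

$$Z=l^\bullet;(i\otimes1_A);a;(1_A\otimes e);r,\qquad Z'=r^\bullet;(1_A\otimes i);a^\bullet;(e\otimes1_A);l .$$

Their bracketing is immaterial, since the associator is invertible and pointed.

**Lemma 4.** *There are invertible 2-cells $\zeta\colon1_A\to Z$ and $\theta\colon1_A\to Z'$ that are pointed for all $X$ and all $p\in A(X)$.*

*Proof.* Absorb the three graphs in $Z$ by Lemma 2. This gives a pointed isomorphism $Z\cong U;V$. Here $U$ and $V$ have apex $A\times A$, both are pointed by $[(p,p)]$, and their legs are

$$U\colon\quad s(x,y)=y,\quad t(x,y)=(x,(x,y)),$$

$$V\colon\quad s(z,w)=(z,(w,w)),\quad t(z,w)=z.$$

So $(U;V)(X)$ is the groupoid of diagrams

$$z\leftarrow x\rightarrow w\leftarrow y$$

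in $A(X)$, with legs $y$ and $z$.

Let $d\colon A\to U;V$ send an element to the constant diagram on it. This commutes strictly with the legs. It is fully faithful, because the four components of a morphism between constant diagrams are equal. It is essentially surjective, because the three arrows are invertible and so identify any diagram with the constant one on $x$. By Lemma 1, $[d]$ is invertible. It is also pointed, since

$$[d][p]=[((p,p),1,(p,p))]=[(p,p)]*[(p,p)].$$

Let $\zeta$ be the composite $1_A\to U;V\cong Z$.

For $Z'$, the two middle legs are $(y,x)\mapsto((y,x),x)$ and $(w,z)\mapsto((w,w),z)$. They give the same groupoid of diagrams, and the same argument gives $\theta$. ∎

This completes the data and establishes (P).

## 4. The axioms

Each axiom is an equation $\Phi=\Psi$ between parallel 2-cells. Its inputs are objects, or independent strings of composable spans. Naturality laws also take 2-cells out of those spans as inputs.

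Both sides are built from the input 2-cells and the cells of §3 by vertical composition, horizontal composition, tensor product and inversion. This includes mates, such as Stay's $\pi_1$ and $S^\bullet$, and the constraints of composite functors and transformations, since these abbreviate composites of that kind.

Choose any $X$ and point the input objects and spans. Point the target of each input 2-cell by the image of the point of its source. Every 1-cell expression in the axiom now has an induced point. By (P) and (3), both $\Phi$ and $\Psi$ are pointed, so they send the induced point $\omega$ of their common source to the induced point of their common target. Thus

$$\Phi\,\omega=\Psi\,\omega .$$

But $\omega$ is itself a 2-cell. **It therefore suffices to point the inputs so that $\omega$ is invertible.** Nothing is required of the other 1-cells in the diagram. There are three cases.

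### Case A: the inputs are objects, and duals do not occur

These axioms are:

- the associahedron and the four unit axioms;
- the three shuffle polytopes and the Breen polytope;
- the two syllepsis axioms and the symmetry axiom;
- the triangle identities of the adjoint equivalences;
- the unit laws of the pseudonatural transformations;
- the laws of $I$, if it is regarded as a functor from the terminal bicategory.

In each, the source is a structural span $E$ whose domain is a word $F(A)$ in the input objects. Take $X=F(A)$ and let the $p_j$ be the projections, so that $F(p)=\mathrm{id}_X$. The point $[\mathrm{id}_X]$ is the identity 2-cell of $\widehat{|E|}$. By Lemma 3,

$$\omega=E(\mathrm{id}_X)=c_E,$$

which is invertible.

### Case B: the inputs include spans

Functoriality of composition and of $\otimes$ on hom-categories was proved in §3.1. The remaining axioms are listed below. Their sources are given up to associators, unitors and tensorators. These cells are invertible and pointed, so they do not affect whether $\omega$ is invertible.

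| Axiom | Source |
|---|---|
| Naturality of the unitors | $M$ |
| Triangle | $M;N$ |
| Naturality of the associator | $(M;N);P$ |
| Pentagon | $((M;N);P);Q$ |
| Unit laws of the functor $\otimes$ | $M\otimes M'$ |
| Naturality of the tensorator | $(M\otimes M');(N\otimes N')$ |
| Associativity of the tensorator | $((M\otimes M');(N\otimes N'));(P\otimes P')$ |
| Naturality of (4) in $M$ | $F(M);\hat f$ |
| Compatibility of (4) with composition | $(F(M);F(N));\hat f$ |
| Modification laws for the units, counits and $\pi,\lambda,\mu,\rho,R,S,v$ | $F(M);E$ |

Every source has the form $K$ or $K;E$. Here $E$ is structural, and $K$ is built by composition and tensor product from copies of $1_I$ and the input spans, each used once.

Let $X$ be the apex of $K$. By repeated use of (D), the identity 2-cell of $K$ is induced by points of the input spans, with matching endpoints wherever two spans are composed. Use these points.

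If the source is $K$, then $\omega$ is the identity. If the source is $K;E$, Lemmas 2 and 3 give an invertible 2-cell

$$K^{|E|}\longrightarrow K;\widehat{|E|}\longrightarrow K;E$$

that sends the identity point of $K^{|E|}$ to $\omega$. So $\omega$ is this invertible 2-cell.

Cases A and B show that $\mathrm{Span}_2(T)$ is a symmetric monoidal bicategory.

### Case C: the swallowtail

This axiom says that a certain 2-cell $i\to i$ is the identity. The 2-cell is composed of $\zeta\otimes1$, $1\otimes\theta^{-1}$ and monoidal constraint cells. Stay's diagram also identifies $l_I^\bullet$ with $r_I^\bullet$, and here these are equal as pointed spans.

Take $X=A$ and $p=\mathrm{id}_A$. Then $\omega=[\mathrm{id}_A]$ is the identity 2-cell of $i$, so the axiom holds. The same choice proves the second swallowtail equation, with source $e$, which some authors also require.

This proves the theorem. ∎

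## 5. Two remarks

**The axioms are not automatic.** Let $T$ be the 2-category of groupoids, and let $A$ be a group regarded as a one-object groupoid. Then $[\sigma,h,\tau]\mapsto\tau\cdot\sigma$ identifies the automorphisms of the span $1_A$ with the centre of the group. So parallel 2-cells between structural spans can differ, and preservation of points is what singles out the right ones.

**The choice of weak pullbacks does not matter.** Stay conjectures in [7, §5] that different choices give equivalent bicategories. Given two choices, take the identity on objects and hom-categories, the identity unit constraint, and the composition constraint $(x,\gamma,y)\mapsto(x,\gamma,y)$. This last cell is invertible and sends $m*n$ to $m*n$. Its naturality, associativity and unit laws therefore hold as in Case B, and we obtain an invertible pseudofunctor between the two bicategories.
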